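\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathrsfs,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{con}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The Fefferman--Stein inequality on concave spaces]
{A short proof of the Fefferman--Stein inequality on concave Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lerner recently showed that the Fefferman--Stein inequality holds on every
$s$-concave Banach function space on which the Hardy--Littlewood maximal
operator is bounded, and thereby settled a duality conjecture of Nieraeth.
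We give a short proof of this theorem, based on the pigeonhole principle and
the intermediate value theorem. It uses no decomposition into cubes and gives
an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}
For a locally integrable function $f$ on $\R^n$ and a cube $Q$ with sides
parallel to the axes, write $f_Q:=\frac1{|Q|}\int_Qf$. The Hardy--Littlewood
maximal function and the sharp function of $f$ are
$$
Mf(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f|,\qquad
f^{\#}(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f-f_Q|.
$$

Suppose that $M$ is bounded on a Banach function space $X$. Must it be bounded
on the associate space $X'$? The answer is no for $X=L^\infty$. It is yes for
$L^p(w)$, $1<p<\infty$, by the work of Muckenhoupt \cite{M72}, and for
variable Lebesgue spaces with exponent bounded away from $1$ and $\infty$, by
the work of Diening \cite{D05}.

For general $X$, Lerner reduced the question to the sharp function inequality
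of Fefferman and Stein \cite{FS72}. Below, $S_0(\R^n)$ is the class of
measurable $f$ for which all the sets $\{|f|>\delta\}$, $\delta>0$, have finite
measure.

\begin{theorem}[\cite{L10}]\label{char}
For a Banach function space $X$ on which $M$ is bounded, the boundedness of $M$
on $X'$ is equivalent to the inequality $\|f\|_X\le C\|f^{\#}\|_X$,
$f\in S_0(\R^n)$.
\end{theorem}

Other criteria are known, in terms of local maximal functions \cite{L24} and
of vector-valued inequalities \cite{SIN26}. Nieraeth proposed a sufficient
condition that involves only the geometry of $X$.

\begin{con}[\cite{N24}]\label{conj}
If a Banach function space $X$ is $s$-concave for some $1<s<\infty$, then
$M:X\to X$ implies $M:X'\to X'$.
\end{con}

The conjecture was proved by Lerner \cite{L26}. His main result is the
following theorem, which we state with the constant that our argument gives.

\begin{theorem}\label{main}
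Suppose that $X$ is a Banach function space over $\R^n$ which is $s$-concave
with constant $C_s$, where $1<s<\infty$, and that $A:=\|M\|_{X\to X}<\infty$.
Then, for all $f\in S_0(\R^n)$,
$$
\|f\|_X\le 64\,(4AC_s)^s\,\|f^{\#}\|_X.
$$
\end{theorem}

Together with Theorem \ref{char}, this gives the duality statement.

\begin{cor}[\cite{L26}]\label{dual}
Under the hypotheses of Theorem \ref{main}, $M$ is bounded on $X'$.
\end{cor}

The proof in \cite{L26}, which is the only earlier one we know of, starts by
renorming $X$. It then builds a tree of stopping cubes, sorts them into two
types, groups them into coronas, and iterates a pruning estimate along the
coronas. The purpose of this note is to give a proof of Theorem \ref{main}
that needs none of these steps.

We cut the range of the function rather than its domain. Let $f\ge0$. Divide
each interval $[2^k,2^{k+1})$ into $N$ equal parts, and let $E_j$ be the set
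where $f$ lies in the $j$th part of one of these intervals. By concavity, one
of the $N$ functions $f\chi_{E_j}$ has small norm. Yet each of them controls
all of $f$, up to the sharp function. Indeed, as a cube grows from the point
$x$, the average of $f$ moves continuously from $f(x)$ to $0$, so at some
moment it is the midpoint of a $j$th part and is comparable to $f(x)$. At that
moment, either much of the cube lies in $E_j$ or $f$ has large oscillation on
the cube. This leads to
$$
f\le 2M(f\chi_{E_j})+8Nf^{\#},
$$
and the first term on the right can be absorbed. We run this argument on a
truncation of $f$, so that the absorbed term is finite.

Several ingredients come from earlier work. Playing concavity against the
ability of $M$ to recover a function from a part of it is the idea of Lerner's
pruning lemma \cite[Lemma 3.1]{L26}. His proof also uses levels whose ratio is
close to $1$, and splits the stopping generations into residue classes.
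Absorption proofs of the Fefferman--Stein inequality, under other hypotheses on
$X$, appear in \cite{L10,L24}. Our truncation and passage to the limit follow
\cite[Section 2.4 and Section 3]{L26}. The alternative between many points
near a given level and large oscillation is in the spirit of the good-$\lambda$
argument of \cite{FS72}. What we add is the pointwise estimate above, combined
with the pigeonhole choice of $j$.

Section 2 fixes the definitions, and Section 3 contains the whole proof of
Theorem \ref{main}. In Section 4 we obtain the dyadic form of the inequality,
also proved in \cite{L26}, and check that the power of $A$ in Theorem
\ref{main} is optimal. The Appendix derives Corollary \ref{dual} without
Theorem \ref{char} and without the sharp function. Applications of the
corollary can be found in \cite[Section 4]{L26}.

\section{Preliminaries}
\subsection{Banach function spaces}
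We use the same axioms as \cite{L26}; see \cite{LN24} for background. A Banach
function space over $\R^n$ is a normed space $X$ of measurable functions such
that:
\begin{itemize}
\item if $g$ is measurable, $f\in X$ and $|g|\le|f|$, then $g\in X$ and
$\|g\|_X\le\|f\|_X$;
\item if $f_m\in X$, $0\le f_m\uparrow f$ and $\sup_m\|f_m\|_X<\infty$, then
$f\in X$ and $\|f\|_X=\sup_m\|f_m\|_X$ (the Fatou property);
\item every set of positive measure has a subset $F$ of positive measure with
$\chi_F\in X$.
\end{itemize}
We put $\|f\|_X=\infty$ for $f\notin X$, and $\|f^{\#}\|_X=\infty$ if $f$ is
not locally integrable. The associate space $X'$ is defined by the norm
$\|f\|_{X'}:=\sup_{\|u\|_X\le1}\int|fu|$. The space $X$ is $s$-concave with
constant $C_s\ge1$ if
\begin{equation}\label{conc}
\Big(\sum_{j}\|g_j\|_X^s\Big)^{1/s}\le
C_s\Big\|\Big(\sum_{j}|g_j|^s\Big)^{1/s}\Big\|_X
\end{equation}
for all finite families $\{g_j\}$ in $X$.

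\subsection{Two standard facts}
Applying the Fatou property to the functions $\inf_{k\ge m}f_k$, we see that
\begin{equation}\label{fatou}
0\le f_m\to f\ \text{ a.e.}\quad\Longrightarrow\quad
\|f\|_X\le\sup_m\|f_m\|_X.
\end{equation}

If $M$ is bounded on $X$, then $\chi_Q\in X$ for every cube $Q$. To see this,
take $F\subset Q$ with $|F|>0$ and $\chi_F\in X$, and note that
$\chi_Q\le\frac{|Q|}{|F|}M\chi_F$.

\section{Proof of Theorem \ref{main}}
From now on $X$ satisfies the hypotheses of Theorem \ref{main}, and
$$
N:=\big\lceil(4AC_s)^s\big\rceil.
$$
Since $A,C_s\ge1$, we have $N\le2(4AC_s)^s$.

\begin{lemma}\label{key}
Let $g,H\in X$ be nonnegative. Suppose that for almost every $x$ and every $t$
with $0<t<g(x)$ there is a cube $Q\ni x$ such that
\begin{equation}\label{hyp}
\frac1{|Q|}\int_Q|g-t|\le H(x).
\end{equation}
Then $\|g\|_X\le16N\|H\|_X$.
\end{lemma}

\begin{proof}
For $k\in\Z$, divide $[2^k,2^{k+1})$ from left to right into $N$ equal
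half-open intervals $I_{k,1},\dots,I_{k,N}$. Put
$$
E_j:=\Big\{y\in\R^n:g(y)\in\bigcup_{k\in\Z}I_{k,j}\Big\},\qquad
g_j:=g\chi_{E_j}.
$$
The sets $E_1,\dots,E_N$ are disjoint, so \eqref{conc} gives
$\sum_j\|g_j\|_X^s\le C_s^s\|g\|_X^s$. We can therefore fix $j$ with
\begin{equation}\label{small}
\|g_j\|_X\le C_sN^{-1/s}\|g\|_X\le\frac1{4A}\|g\|_X.
\end{equation}

Let $t_k$ be the midpoint of $I_{k,j}$, so that $t_k=2^kt_0$. For all $k\in\Z$
and $y\in\R^n$,
\begin{equation}\label{elem}
t_k\le g_j(y)+4N|g(y)-t_k|.
\end{equation}
If $y\in E_j$, this follows from the triangle inequality. If $y\notin E_j$,
then $g(y)\notin I_{k,j}$, and hence $|g(y)-t_k|\ge2^k/(2N)\ge t_k/(4N)$.

Take a point $x$ at which the hypothesis holds and $0<g(x)<\infty$. Choose $k$
with $t_k<g(x)\le2t_k$, and average \eqref{elem} over the cube given by
\eqref{hyp} for $t=t_k$. We get $t_k\le Mg_j(x)+4NH(x)$. Thus
$$
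g\le2Mg_j+8NH\quad\text{a.e.}
$$
Taking norms and using \eqref{small}, we obtain
$\|g\|_X\le\frac12\|g\|_X+8N\|H\|_X$. Since $\|g\|_X<\infty$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f^{\#}\in X$. Fix $L>0$ and put $h:=\min(|f|,L)$. Since
$|h(y)-h(z)|\le|f(y)-f(z)|$, every cube $Q$ satisfies
\begin{equation}\label{osc}
\int_Q|h-h_Q|\le\frac1{|Q|}\int_Q\int_Q|f(y)-f(z)|\,dy\,dz
\le2\int_Q|f-f_Q|.
\end{equation}
Fix a cube $Q_0$ and, writing $a_+:=\max(a,0)$, set
$$
g:=(h-h_{Q_0})_+\,\chi_{Q_0}.
$$
Then $0\le g\le L\chi_{Q_0}$, so $g\in X$. We check that Lemma \ref{key}
applies with $H=2f^{\#}$.

Let $x$ be a Lebesgue point of $h$, and let $0<t<g(x)$. Then $x\in Q_0$ and
$$
h_{Q_0}<h_{Q_0}+t<h(x).
$$
The cubes $x+r(Q_0-x)$, $0<r\le1$, contain $x$ and lie in $Q_0$. The average of
$h$ over them is continuous in $r$, equals $h_{Q_0}$ at $r=1$, and tends to
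$h(x)$ as $r\to0$. Hence one of these cubes, say $Q$, has $h_Q=h_{Q_0}+t$. On
$Q$ we have
$$
|g-t|=\big|(h-h_{Q_0})_+-(h_Q-h_{Q_0})_+\big|\le|h-h_Q|,
$$
and so \eqref{osc} gives \eqref{hyp} with $H=2f^{\#}$. By Lemma \ref{key},
\begin{equation}\label{local}
\|(h-h_{Q_0})_+\,\chi_{Q_0}\|_X\le32N\|f^{\#}\|_X.
\end{equation}

Now take $Q_0=[-m,m]^n$ and let $m\to\infty$. For every $\delta>0$,
$$
0\le h_{Q_0}\le\delta+L\,\frac{|\{|f|>\delta\}|}{|Q_0|},
$$
so $h_{Q_0}\to0$ because $f\in S_0(\R^n)$. Thus the functions on the left of
\eqref{local} converge pointwise to $h$, and \eqref{fatou} gives
$\|\min(|f|,L)\|_X\le32N\|f^{\#}\|_X$. Letting $L\to\infty$ and using
\eqref{fatou} once more, we conclude that $\|f\|_X\le32N\|f^{\#}\|_X$.
\end{proof}

\section{Some complements}
\subsection{The dyadic sharp function}
Let $\D$ be a dyadic lattice in the sense of \cite{LN19}. We use the following
properties: $\D$ is a countable family of half-open cubes, any two of which are
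nested or disjoint; it contains the $2^n$ dyadic children of each of its cubes;
and every compact set lies in one of its cubes. Define $f^{\#}_{\D}$ and
$M^{\D}f$ by restricting the suprema to $Q\in\D$. Then
$$
\|f\|_X\le32(2^n+1)N\,\|f^{\#}_{\D}\|_X,\qquad f\in S_0(\R^n).
$$

To prove this, take $Q_0\in\D$, keep $h,g,x,t$ as above, and put
$c:=h_{Q_0}+t$, so that $h_{Q_0}<c<h(x)$. Let $P$ be the largest dyadic subcube
of $Q_0$ such that $x\in P$ and $h_P>c$. It exists because $x$ is a Lebesgue
point. Since $P\ne Q_0$, its parent $Q$ lies in $Q_0$, and
$$
0\le c-h_Q\le h_P-h_Q\le\frac{2^n}{|Q|}\int_Q|h-h_Q|.
$$
As $|g-t|\le|h-c|$ on $Q$, this and \eqref{osc} give \eqref{hyp} with
$H=2(2^n+1)f^{\#}_{\D}$. The proof ends as before, with $Q_0$ running through
cubes of $\D$ that contain $[-m,m]^n$.

\subsection{The dependence on $A$}
The factor $A^s$ in Theorem \ref{main} cannot be replaced by a smaller power of
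$A$. In this subsection, implicit constants depend only on $s$.

Let $n=1$, $0<\e\le\frac12$, $w(x):=|x|^{\e-1}$ and $X:=L^s(w)$, so that
$C_s=1$. We have $Mw\le4w/\e$. The inequality
$\int(Mu)^sw\lesssim\int|u|^sMw$ of \cite{FS71} therefore gives
$A\lesssim\e^{-1/s}$. The function $f(x):=(\log\frac1{|x|})_+$ belongs to
$\mathrm{BMO}\cap L^1$ and vanishes outside $[-1,1]$, so
$f^{\#}(x)\lesssim\min(1,|x|^{-1})$. Hence
$$
\|f\|_X^s=2\Gamma(s+1)\,\e^{-s-1},\qquad\|f^{\#}\|_X^s\lesssim\e^{-1}.
$$
Thus $\|f\|_X/\|f^{\#}\|_X\gtrsim1/\e$, while $A^\sigma=o(1/\e)$ as $\e\to0$
for every $\sigma<s$.

\section{Appendix}
We prove Corollary \ref{dual} directly from Lemma \ref{key}. Linearizing the
dyadic maximal operator and estimating its adjoint is the route taken in
\cite[Section 5]{L26}. The difference is that Lemma \ref{key} applies to the
adjoint at once.

Let $f\in X'$ and $u\in X$ be nonnegative. Both are locally integrable, since
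$\chi_Q\in X$ for all $Q$ and $Mu<\infty$ a.e. Let $\F$ be a finite subset of a
dyadic lattice $\D$; all sums below run over cubes $Q\in\F$. Choose pairwise
disjoint measurable sets $G_Q\subset Q$ such that
$$
M_{\F}f:=\max_{Q\in\F}f_Q\chi_Q=\sum_Qf_Q\chi_{G_Q}.
$$
Then $\int(M_{\F}f)u=\int fg$, where
$$
g:=\sum_Qa_Q\chi_Q\in X,\qquad a_Q:=\frac1{|Q|}\int_{G_Q}u.
$$

Let $0<t<g(x)$. The cubes of $\F$ containing $x$ form a chain, and their
coefficients add up to $g(x)$. So one of them, $P$, satisfies
$$
\sum_{Q\supsetneq P}a_Q\le t<\sum_{Q\supseteq P}a_Q.
$$
It follows that $0<g-t\le\sum_{Q\subseteq P}a_Q\chi_Q$ on $P$. Since the sets
$G_Q$ are disjoint,
$$
\frac1{|P|}\int_P|g-t|\le\frac1{|P|}\sum_{Q\subseteq P}\int_{G_Q}u\le Mu(x).
$$
Lemma \ref{key} with $H=Mu$ gives $\|g\|_X\le16NA\|u\|_X$, and therefore
$$
\int_{\R^n}(M_{\F}f)u\le16NA\,\|f\|_{X'}\|u\|_X.
$$
Letting $\F$ increase to $\D$ and taking the supremum over $\|u\|_X\le1$, we
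obtain $\|M^{\D}f\|_{X'}\le16NA\|f\|_{X'}$.

Finally, the three lattice theorem \cite{LN19} provides dyadic lattices
$\D_1,\dots,\D_{3^n}$ such that every cube $Q$ lies in a cube $R$ from one of
them with $|R|\le c_n|Q|$. Hence $Mf\le c_n\sum_iM^{\D_i}f$, and $M$ is bounded
on $X'$. \qed

\end{document}
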